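\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Zeta functions of the 3-dimensional almost-Bieberbach groups by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sulca determined the subgroup and normal zeta functions of the virtually nilpotent groups of Hirsch length 3 up to finitely many Euler factors, and completely for the torsion-free ones. We give a short proof of these results. Subgroups are counted as lifts through an infinite cyclic normal subgroup, and at the bad primes the count reduces to one or two linear congruences. No $p$-adic integral is evaluated, no zeta function of a plane crystallographic group is quoted, and the flat groups are treated together with the others.
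\end{abstract}

\maketitle

\section{Introduction}

\noindent To a finitely generated group $G$, Grunewald, Segal and Smith \cite{GSS} attached the Dirichlet series
\[
\zeta_G^{\le}(s)=\sum_{A\le G}[G:A]^{-s}\qquad\text{and}\qquad \zeta_G^{\lhd}(s)=\sum_{A\lhd G}[G:A]^{-s},
\]
where $A$ has finite index. For nilpotent $G$ these are Euler products. If $G$ merely has a torsion-free nilpotent normal subgroup $N$ of finite index, one sorts the subgroups $A$ by $H=AN$:
\begin{equation}\label{partial}
\zeta_G^{\le}=\sum_{N\le H\le G}[G:H]^{-s}\zeta_H^{H,\le},\qquad
\zeta_G^{\lhd}=\sum_{N\le H\lhd G}[G:H]^{-s}\zeta_G^{H,\lhd}.
\end{equation}
Here the \emph{partial zeta function} $\zeta_G^{H,*}$ is the sum of $[H:A]^{-s}$ over the subgroups, respectively normal subgroups, $A$ of $G$ with $AN=H$.

The case of abelian $N$, including the plane crystallographic groups, was studied in \cite{Mc,dSMS}, and the general theory is in \cite{Su1}. For non-abelian $N$ of Hirsch length 3, Sulca \cite{Su2} found the Euler factors at the primes not dividing $[G:N]$, and deduced functional equations and meromorphic continuation. He also found all the factors for the torsion-free virtually nilpotent groups of Hirsch length 3, that is, for the 3-dimensional almost-Bieberbach groups. His proof combines McDermott's tables \cite{Mc} with a long case-by-case evaluation of $p$-adic integrals. Subgroups of such groups have also been enumerated in the theory of coverings, by Liskovets and Mednykh \cite{LM} for circle bundles, and by Chelnokov, Deryagina and Mednykh \cite{CDM,CM1,CM2,CM3,CM4} for the flat manifolds.

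\medskip

We reprove these results of \cite{Su2}. At the good primes we use the two-step count of complements from \cite[Section 2]{Su2}, which goes back to \cite{GSS,dSMS}. Lifting along the fibre of a circle bundle is also an old idea; see \cite{LM}. The main simplification is at the bad primes. Let $Z$ be the fibre subgroup and $Z^m=A\cap Z$.
\begin{enumerate}
\item Torsion-freeness forces $m$ to be prime to the order of any rotation in $A$; this is also exploited in \cite{Su2}. The lift is then unique, so its normality can be read off in $G/Z$.
\item A normal subgroup inside $N$ is a submodule of the centre of $N/Z^m$. This module either splits or is twisted by a single element.
\item Any other normal subgroup $A$ contains the derived subgroup of $AN$. Such subgroups are counted by extracting square roots in an abelian group with two generators.
\end{enumerate}
Besides standard algebra and the classification of the groups, we quote one result: the rationality of an individual Euler factor. As in \cite{Su2}, it serves only to continue finitely many factors in Corollary \ref{mero}, and it plays no part in the formulae. Like \cite{Su2}, we refer to \cite{dSMS} for virtually abelian groups with torsion.

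\medskip

Section \ref{good} deals with the good primes. Section \ref{formulae} states the complete formulae, and Sections \ref{subs} and \ref{normals} prove them.

\medskip
\emph{Notation and conventions.} We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. Modules are written additively, and $M^P$ is the set of $P$-fixed points. We put $\zeta_p(s)=(1-p^{-s})^{-1}$ and $q=2^{-s}$. The series $\zeta_{G,p}^{H,*}$ consists of the terms of $\zeta_G^{H,*}$ in which $[H:A]$ is a power of $p$. Every $m$ divides $0$, we set $v_p(0)=\infty$, and a term containing a power of $|0|_p$ or an infinite exponent is omitted.

\section{Local factors at good primes and meromorphic continuation}\label{good}

\noindent Throughout, $G$ has a normal subgroup of finite index
\[
N=\langle x,y,z:\ [y,x]=z^k,\ [x,z]=[y,z]=1\rangle,\qquad k\ge0,
\]
such that $Z=\langle z\rangle$ is normal in $G$. Every non-abelian torsion-free nilpotent group of Hirsch length 3 has this form with $k>0$, and $Z$ is then its centre. Put
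\[
T=N/Z\cong\Z^2,\qquad E=G/Z,\qquad P=G/N,\qquad Z_m=Z/Z^m .
\]
The image $F$ of $P$ in $GL(T)$ is a rotation group $C_d$, or a dihedral group $D_d$ of order $2d$ containing a reflection, where $d\in\{1,2,3,4,6\}$. The group $P$ acts on $Z$ by a character $\sigma$ with values $\pm1$. Let $\eta$ be the multiplicity of $\sigma$ in $T\otimes\mathbb Q$. Let $\epsilon=0$ if $\sigma$ is trivial and $\epsilon=1$ otherwise. If $k>0$, the commutator relation gives $\sigma=\det$.

A subgroup $A$ with image $\bar A$ in $E$ and with $A\cap Z=Z^m$ is called an \emph{$m$-lift} of $\bar A$. The letter $U$ denotes a $P$-invariant sublattice of $T$, and $n=[T:U]$. If $AN=G$ and $\bar A\cap T=U$, then $[G:A]=nm$.

\begin{lemma}\label{euler}
$\zeta_G^{H,*}=\prod_p\zeta_{G,p}^{H,*}$.
\end{lemma}
\begin{proof}
Fix $M\lhd G$ of finite index in $N$, and let $M_p/M$ be the Hall $p'$-subgroup of the nilpotent group $N/M$. If $A\ge M$ and $AN=H$, then $[H:AM_p]$ is the $p$-part of $[H:A]$, so $A=\bigcap_p AM_p$. Conversely, take subgroups $A_p\ge M$ of $p$-power index in $H$ with $A_pN=H$. They contain $M_p$. Put $A=\bigcap_p A_p$. The indices being coprime, $[H:A]=[N:A\cap N]$, so $AN=H$ and $AM_p=A_p$. Both constructions preserve normality.
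\end{proof}

Summing over the $U$ of $p$-power index, define
\[
R_p(s)=\sum_U n^{-s},\qquad Q_p(s)=\sum_U\,[T/U:(T/U)^P]\,n^{-s}.
\]
For $d\ge3$, let $\chi$ be the quadratic character of the field $\mathbb Q(e^{2\pi i/d})$.

\begin{lemma}\label{lattices}
If $p\nmid|P|$, then $R_p(s)=\prod_{i=1}^2(1-r_ip^{-s})^{-1}$ and $Q_p(s)=\prod_{i=1}^2(1-r'_ip^{-s})^{-1}$, with the values below. For $F=C_d$ the formula for $R_p$ holds at every prime. The last row gives $(\eta,\epsilon)$ when $\sigma=\det$.
\[
\begin{array}{c|cccccc}
F&C_1&C_2&C_3,C_4,C_6&D_1&D_2&D_3,D_4,D_6\\ \hline
(r_1,r_2)&(1,p)&(1,p)&(1,\chi(p))&(1,1)&(1,1)&(1,-1)\\
(r'_1,r'_2)&(1,p)&(p,p^2)&(p,\chi(p)p)&(1,p)&(p,p)&(p,-p)\\
(\eta,\epsilon)&(2,0)&(0,0)&(0,0)&(1,1)&(0,1)&(0,1)
\end{array}
\]
\end{lemma}
\begin{proof}
If $F\subseteq\{\pm1\}$, all sublattices are invariant, and they are counted by $\zeta(s)\zeta(s-1)$. If $d\ge3$, identify $T$ with the principal ideal domain $\mathcal O=\Z[e^{2\pi i/d}]$. The rotation-invariant lattices are the ideals, counted by $\zeta(s)L(s,\chi)$. A reflection acts as complex conjugation times a unit. Since a prime $p\nmid|P|$ is unramified, the ideals of $p$-power index that it preserves are the $p^i\mathcal O$. For $D_1$ and $D_2$ the prime $p$ is odd, so $U$ is specified by its indices in the two eigenlines of a reflection.

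By averaging, $(T/U)^P$ is the image of $T^P$. So the weight in $Q_p$ is $1$ for $C_1$, the index in the $(-1)$-eigenline for $D_1$, and $n$ otherwise. The last row is immediate.
\end{proof}

In the next lemma the implied constants depend only on $|P|$.

\begin{lemma}\label{compl}
\begin{enumerate}
\item In an extension of $P$-modules $0\to Z_m\to M\to U\to0$, the number of invariant complements to $Z_m$ is $0$ or $|\Hom_P(U,Z_m)|$. It is $O(m^\eta)$, and it equals $m^\eta$ if $m$ is prime to $|P|$.
\item In a group extension of a finite $2$-generated abelian group $M$ by $P$, the number of complements to $M$ is $O([M:M^P])$. It equals $[M:M^P]$ if $|M|$ is prime to $|P|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Invariant complements, if any exist, are parametrised by $\Hom_P(U,Z_m)=\Hom(U_\sigma,Z_m)$, where $U_\sigma=U/\langle gu-\sigma(g)u: g\in P,\,u\in U\rangle$ has rank $\eta$. The operator $\sum_g\sigma(g)g$ induces a map from $U_\sigma$ to the torsion-free group $U$, and it acts on $U_\sigma$ as $|P|$. Hence $|P|$ kills the torsion of $U_\sigma$, which gives the order of the $\Hom$ group. A retraction $M\to Z_m$ exists because $U$ is free abelian, and in the coprime case it can be averaged over $P$.

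(2) The number is $0$ or $|H^1(P,M)|\,[M:M^P]$, and $H^1(P,M)$ has bounded exponent and boundedly many generators. In the coprime case $H^1$ and $H^2$ vanish.
\end{proof}

\subsection{Counting subgroups}

\begin{lemma}\label{lift}
Let $\bar AT=E$ and $\bar A\cap T=U$. Then $\bar A$ has no $m$-lift unless $m\mid kn$. If $m\mid kn$, it has $O(m^{\eta+\epsilon})$ of them, and exactly $m^{\eta+\epsilon}$ when $m$ is prime to $|P|$.
\end{lemma}
\begin{proof}
Work in $G/Z^m$, and let $\tilde A$ and $\tilde U$ be the preimages of $\bar A$ and $U$. An $m$-lift $A$ meets $\tilde U$ in a complement $B$ to the central subgroup $Z_m$, so $\tilde U$ must be abelian. Its derived subgroup is generated by $z^{kn}$, so this means $m\mid kn$. In that case $\tilde U$ is a module for $\tilde A/\tilde U=P$. To choose $A$ is to choose an invariant complement $B$ to $Z_m$ in $\tilde U$, and then a complement to $\tilde U/B\cong Z_m$ in $\tilde A/B$. Apply the two parts of Lemma \ref{compl}.
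\end{proof}

\begin{theorem}\label{sub}
If $p\nmid|P|$ and $s'=s-\eta-\epsilon$, then
\[
\zeta_{G,p}^{G,\le}(s)=\zeta_p(s')\bigl(Q_p(s)-|pk|_p^{s'}\,Q_p(s+s')\bigr).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{compl}(2), applied to $E/U$, each $U$ comes from $[T/U:(T/U)^P]$ subgroups $\bar A$. By Lemma \ref{lift}, each of these contributes $n^{-s}$ times
\begin{equation}\label{geom}
\sum_{m=p^i,\ m\mid kn}m^{-s'}=\zeta_p(s')\bigl(1-|pk|_p^{s'}n^{-s'}\bigr).\qedhere
\end{equation}
\end{proof}

\subsection{Counting normal subgroups}
Put $c=c(m)=m/\gcd(m,k)$. The centre of $N/Z^m$ is
\[
M_m=\langle x^c\rangle\times\langle y^c\rangle\times Z_m .
\]
It is a $P$-module, and an extension of $cT$ by $Z_m$. Let $\ell(U,m)$ be the number of invariant complements to $Z_m$ in the preimage of $cU$ in $M_m$.

If $B\lhd G$, $B\le N$ and $B\cap Z=Z^m$, then $[B,N]\le Z^m$. So $B/Z^m$ lies in $M_m$ and is one of these complements. Conversely, each complement gives a normal subgroup of $G$, of index $mc^2n$ in $N$. Therefore, for every prime $p$,
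\begin{equation}\label{master}
\zeta_{G,p}^{N,\lhd}(s)=\sum_m(mc^2)^{-s}\sum_U\ell(U,m)\,n^{-s},
\end{equation}
where $m$ and $n$ are powers of $p$. Summing separately over $m<|k|_p^{-1}$ and $m\ge|k|_p^{-1}$, we put
\[
W_p(s)=\sum_{m=p^i}m^{\eta}(mc^2)^{-s}=\frac{1-|k|_p^{s-\eta}}{1-p^{\eta-s}}+|k|_p^{s-\eta}\zeta_p(3s-\eta).
\]

\begin{theorem}\label{norm}
If $p\nmid|P|$, then $\zeta_{G,p}^{N,\lhd}(s)=R_p(s)W_p(s)$.
\end{theorem}
\begin{proof}
By Lemma \ref{compl}(1), $\ell(U,m)=m^\eta$ in \eqref{master}.
\end{proof}

\begin{proposition}\label{otherH}
Let $\sigma=\det$, $p\nmid|P|$ and $N\le H\lhd G$, and let $F_H$ be the image of $H$ in $F$. Then $\zeta_{G,p}^{H,\lhd}$ equals $\zeta_{G,p}^{N,\lhd}$ if $F_H=C_1$; it equals $\sum_{p^i\mid k}p^{-is}$ if $F_H=C_e$ with $e>1$; it equals $\zeta_p(s)$ if $F_H=D_1$; and it equals $1$ otherwise.
\end{proposition}
\begin{proof}
If $A$ is counted and $B=A\cap N$, then $H/B=N/B\times A/B$. So $A/B$ is the normal Hall $p'$-subgroup of $H/B$, and $B$ determines $A$. A given $B$ occurs exactly when a Hall $p'$-subgroup of $H/B$ centralises $N/B$. By coprime action, this means that $H$ acts trivially on $T/\bar B$ and on $Z_m$.

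For $F_H=C_1$ this is no condition. A rotation $\rho\ne1$ in $F_H$ has $\det(\rho-1)$ prime to $p$, and so forces $\bar B=T$. Then $c=1$, that is, $m\mid k$, and $B$ is unique because $\eta=0$. A reflection in $F_H$ forces $m=1$ and forces $\bar B$ to contain its $(-1)$-eigenline. The four cases follow.
\end{proof}

\subsection{Functional equations and meromorphic continuation}

\begin{corollary}\label{fe}
Let $p\nmid k|P|$, and put $a=r'_1p^{-s}$, $b=r'_2p^{-s}$ and $\vartheta=p^{\eta+\epsilon-s}$. Then
\[
\zeta_{G,p}^{G,\le}=\frac{1-ab\vartheta}{(1-a)(1-b)(1-a\vartheta)(1-b\vartheta)},\qquad
\zeta_{G,p}^{N,\lhd}=R_p(s)\zeta_p(3s-\eta).
\]
The substitution $p\to p^{-1}$, with $\chi(p)$ kept fixed, multiplies these by $-r'_1r'_2\,p^{\eta+\epsilon-3s}$ and $-r_1r_2\,p^{\eta-5s}$ respectively.
\end{corollary}
\begin{proof}
Use Theorems \ref{sub} and \ref{norm} and the identity
$(1-a\vartheta)(1-b\vartheta)-\vartheta(1-a)(1-b)=(1-\vartheta)(1-ab\vartheta)$.
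Inverting $X$ multiplies $1-X$ by $-X^{-1}$, which gives the last statement.
\end{proof}

\begin{corollary}\label{mero}
Let $k>0$. Then $\zeta_G^{\le}$, $\zeta_G^{\lhd}$ and all their partial zeta functions continue meromorphically to $\mathbb C$. The abscissa of convergence of $\zeta_G^{\le}$ is $3$ if $-1\in F$, and $2$ otherwise. The following series have the abscissae shown.
\[
\begin{array}{c|cccc}
F&C_1&C_2&C_3,C_4,C_6,D_1,D_2&D_3,D_4,D_6\\ \hline
\zeta_G^{G,\le}&2&3&2&3/2\\
\zeta_G^{N,\lhd}\text{ and }\zeta_G^{\lhd}&2&2&1&1/2
\end{array}
\]
\end{corollary}
\begin{proof}
By Corollary \ref{fe} and Proposition \ref{otherH}, the product of the factors at $p\nmid k|P|$ is a quotient of products of functions $\zeta(is-j)$ and $L(is-j,\chi)$, with finitely many Euler factors removed. Every single factor $\zeta_{G,p}^{H,*}(s)$ is a rational function of $p^{-s}$, by du Sautoy's theorem \cite{dS} (see \cite[Theorem 1]{Su1} for the partial series). This gives the continuation.

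For $\zeta_G^{G,\le}$ and $\zeta_G^{N,\lhd}$, the product over $p\nmid k|P|$ visibly has the stated abscissa. For any $p$ and real $s>0$, Lemmas \ref{compl} and \ref{lift}, formula \eqref{master} and the bound $c\ge m/k$ give
\[
\zeta_{G,p}^{G,\le}(s)\ll R_p(s-1)\zeta_p(s-\eta-\epsilon),\qquad
\zeta_{G,p}^{N,\lhd}(s)\ll R_p(s)\zeta_p(3s-\eta)
\]
wherever the right-hand series converge. Now $R_p(s)$ converges for $s>1$, and for $s>0$ when $d\ge3$, since the $U$ are then ideals. So the two bounds converge for $s>2$ and $s>1$ respectively, and for $s>1$ and $s>0$ when $d\geq 3$. The omitted factors therefore do not change the abscissae. The claim on $\zeta_G^\le$ follows from \eqref{partial}.

Finally, two normal complements to $N/B$ in $H/B$ differ by a homomorphism from $H/N$ to the centre of $N/B$, which is $3$-generated. Their number is thus bounded in terms of $|P|$. Hence $\zeta_G^{H,\lhd}\ll\zeta_G^{N,\lhd}$, which settles $\zeta_G^\lhd$.
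\end{proof}

\section{The formulae}\label{formulae}

\subsection{The groups}
By the classification in \cite[Chapter 3]{Wolf} and \cite[Chapter 7]{DeK}, every 3-dimensional almost-Bieberbach group is one of the following, with Fitting subgroup $N$. These are the presentations of \cite[Section 4]{Su2} with the generators renamed. Our $k$ is always the exponent in $[y,x]=z^k$.

\smallskip
\emph{Type $\mathbf{p1}$.} $G=N$.

\smallskip
\emph{Type $\mathbf pd$, for $d=2,3,4,6$.} $G=\langle\gamma,N\rangle$, where $\gamma^d=z^{\pm1}$ and $({}^\gamma x,{}^\gamma y)$ is respectively
\[
(x^{-1},y^{-1}),\qquad (y,x^{-1}y^{-1}),\qquad (y,x^{-1}),\qquad (y,x^{-1}y).
\]
Here $k$ is even if $d$ is, and the sign is such that $G$ is torsion-free. We have $P=F=C_d$.

\smallskip
\emph{Type $\mathbf{p2gg}$.} $G=\langle\alpha,\beta,N\rangle$, where $4\mid k$, $P=F=D_2$ and
\begin{gather*}
\alpha^2=z,\qquad\beta^2=x,\qquad(\beta\alpha)^2=y,\\
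{}^\alpha x=x^{-1}z^{k/2},\qquad{}^\alpha y=y^{-1}z^{-k/2},\qquad{}^\beta y=y^{-1}z^{k/2},\qquad{}^\beta z=z^{-1}.
\end{gather*}

\emph{Klein types.} Here $E$ is the Klein bottle group, $F=D_1$, $y=\beta^2$, and
\[
G=\langle\xi,\beta,z:\ {}^\beta\xi=\xi^{-1}z^j,\ {}^\beta z=z^{\sigma(\beta)},\ {}^\xi z=z^{\sigma(\xi)}\rangle ,
\]
\[
\begin{array}{c|ccccccc}
&\sigma(\beta)&\sigma(\xi)&j&x&k&|P|&(\eta,\epsilon)\\ \hline
\mathbf{pg}&-1&1&-k/2&\xi&\text{even}&2&(1,1)\\
\B_1,\ \B_2&1&1&0,\ 1&\xi&0&2&(1,0)\\
\B_3,\ \B_4&-1&-1&0,\ 1&\xi^2&0&4&(0,1)
\end{array}
\]

The $\B_i$ are the four non-orientable Bieberbach groups. In all other types $\sigma=\det$. The orientable Bieberbach groups $\G_1,\dots,\G_6$ are the members with $k=0$ of the types $\mathbf{p1}$, $\mathbf{p2}$ (or $\mathbf{pg}$), $\mathbf{p3}$, $\mathbf{p4}$, $\mathbf{p6}$ and $\mathbf{p2gg}$.

The group $P$ is always abelian, and the subgroups strictly between $N$ and $G$ are again on the list, with the same $k$. For $\mathbf pd$ there is one of type $\mathbf pe$ for each divisor $e$ of $d$ with $1<e<d$. For $\mathbf{p2gg}$, adjoining $\alpha$, $\beta$, $\beta\alpha$ to $N$ gives the types $\mathbf{p2}$, $\mathbf{pg}$, $\mathbf{pg}$. For $\B_3$ and $\B_4$, adjoining $\beta$, $\xi$, $\xi\beta$ gives $\mathbf{pg}$, $\B_1$, $\B_1$. By \eqref{partial} and Lemma \ref{euler}, the next theorem therefore determines $\zeta_G^\le$ and $\zeta_G^\lhd$ completely.

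\subsection{Their zeta functions}
Put
\[
\nu=v_2(k),\qquad\omega=(1-q)\zeta(s)=\sum_{b\text{ odd}}b^{-s},\qquad\delta_e=\sum_{m\mid k,\ \gcd(m,e)=1}m^{-s},
\]
and let $h_d=4,3,2,1$ for $d=2,3,4,6$.

\begin{theorem}\label{main}
Let $G$ be a 3-dimensional almost-Bieberbach group. The factors of $\zeta_G^{G,\le}$ and $\zeta_G^{N,\lhd}$ at $p\nmid|P|$ are given by Theorems \ref{sub} and \ref{norm}, and the remaining data are as follows.

\smallskip
\noindent{\rm(a)} For $p$ dividing $|P|$, the factor $\zeta_{G,p}^{G,\le}$ is
\[
\begin{array}{c|l}
\mathbf pd&R_p(s-1)\\
\mathbf{pg}&\zeta_2(s-2)\bigl(\zeta_2(s-1)-|k|_2^{s-2}\zeta_2(2s-3)\bigr)\\
\B_1&(1+2q)\,\zeta_2(s-1)^2\\
\B_2&(1-2q+8q^2)\,\zeta_2(s-1)^2\\
\B_3&(1+2q)\,\zeta_2(s-1)\\
\B_4,\ \mathbf{p2gg}&1
\end{array}
\]

\noindent{\rm(b)} For $p$ dividing $|P|$, the factor $\zeta_{G,p}^{N,\lhd}$ is
\[
\begin{array}{c|l}
\mathbf pd&R_p(s)\bigl(1+h_d(W_p(s)-1)\bigr)\\
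\mathbf{pg}&\zeta_2(s)^2\bigl(1+q+(2+q)\sum_{0<i<\nu}(2q)^i+3q(2q)^\nu\zeta_2(3s-1)\bigr)\\
\mathbf{p2gg}&\zeta_2(s)^2\bigl(1+q+(4+2q)\sum_{0<i<\nu}q^i+(2q+4q^2)q^\nu\zeta_2(3s)\bigr)\\
\B_1&(1+3q)\,\zeta_2(s)^2\zeta_2(s-1)\\
\B_2&(1-q+4q^2)\,\zeta_2(s)^2\zeta_2(s-1)\\
\B_3,\ \B_4&(1+4q+q^2)\,\zeta_2(s)^3
\end{array}
\]

\noindent{\rm(c)} For type $\mathbf pd$ and $[H:N]=e>1$, we have $\zeta_G^{H,\lhd}=f_{d,e}\,\delta_e$, where
\begin{gather*}
f_{2,2}=1+6q+4q^2,\qquad f_{3,3}=1+3^{1-s},\qquad f_{4,4}=1+2q,\qquad f_{4,2}=1+2q+2q^2,\\
f_{6,6}=1,\qquad f_{6,3}=1+3^{-s},\qquad f_{6,2}=1+q^2 .
\end{gather*}
For type $\mathbf{p2gg}$, we have $\zeta_G^{H,\lhd}=(1+2q)\delta_2$ if $H=\langle\alpha,N\rangle$, and $\zeta_G^{G,\lhd}=1$.

\smallskip
\noindent{\rm(d)} For the Klein types, $\zeta_G^{G,\lhd}/\omega$ is
\[
\begin{array}{c|c|c|c|c|c}
\mathbf{pg},\ 4\mid k&\mathbf{pg},\ 4\nmid k&\B_1&\B_2&\B_3&\B_4\\ \hline
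1+6q+4q^2&1+2q+4q^2&(1+4q)\zeta(s-1)&\zeta(s-1)&1+4q&1
\end{array}
\]

\noindent{\rm(e)} For the remaining subgroups $H=\langle g,N\rangle$, the series $\zeta_G^{H,\lhd}/\omega$ is
\[
\begin{array}{c|c|c|c}
&g=\beta&g=\xi&g=\xi\beta\\ \hline
\B_3&1+2q&(1+5q+2q^2)\zeta(s)&(1+q+2q^2)\zeta(s)\\
\B_4&1+2q&(1+q+2q^2)\zeta(s)&(1-q)(1+2q)\zeta(s)
\end{array}
\]
and it is $1+2q$ for type $\mathbf{p2gg}$ with $g=\beta$ or $g=\beta\alpha$.
\end{theorem}

\begin{remark}
Apart from notational slips, these values differ from the displays in \cite[Section 4]{Su2} in four places, all of which are misprints there. For $\mathbf{p2}$, the $2$-factor in (a) is displayed as $\zeta_2(s)\zeta_2(s-1)$. For $\B_3$, the entry $1+4q$ in (d) is displayed as $1+3q$, and one term of $\zeta_G^\le$ has $\zeta(s-2)\zeta(s-3)$ in place of $\zeta(s-1)\zeta(s-2)$. For $\mathbf{p6}$ with $k\equiv2\bmod4$, the $2$-factor of $\delta_3$ is left out. The first two corrections are confirmed by the fact that these groups have seven subgroups of index 2. Our subgroup series for $\G_2$, $\G_4$, $\B_3$ and $\B_4$ agree with \cite{CM1,CM3}.
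\end{remark}

\section{Computing the subgroup zeta functions}\label{subs}

\noindent This section proves Theorem \ref{main}(a).

\subsection{Groups with rotations}

\begin{lemma}\label{rot}
Let $G=\langle\rho,N\rangle$ be torsion-free, with $\sigma=1$ and $P=F=C_e$, where $e>1$. The subgroups $\bar A$ with $\bar AT=E$ and $\bar A\cap T=U$ are the $n$ groups $\langle U,t\rho\rangle$, for $t\in T/U$. Each has exactly one $m$-lift if $m\mid kn$ and $\gcd(m,e)=1$, and none otherwise.
\end{lemma}
\begin{proof}
The $e$-th power of $t\rho\in E$ lies in $T$ and is fixed by $\rho$, so it is trivial. This gives the first statement. The preimage of $\langle t\rho\rangle$ in $G$ is abelian and torsion-free of rank 1. Hence it is infinite cyclic, and $Z$ has index $e$ in it. An $m$-lift meets this cyclic group in a supplement to $Z$ of index $m$, so $\gcd(m,e)=1$. Now apply Lemma \ref{lift} with $\eta=\epsilon=0$.
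\end{proof}

For type $\mathbf pd$ and $p\mid d$, the only admissible power of $p$ is $m=1$. So the factor is $\sum_U n^{1-s}=R_p(s-1)$.

For type $\mathbf{p2gg}$, let $AN=G$. Then $\bar A$ contains elements of $T\beta$ and of $T\beta\alpha$. Their squares are odd powers of $x$ and of $y$, so $n$ is odd. Lemma \ref{rot}, applied to $A\cap\langle\alpha,N\rangle$, shows that $m$ is odd. So the $2$-factor is $1$.

\subsection{Klein types}
Let $\bar A$ have $2$-power index in $E$, with $\bar AT=E$. Its image in $E/\langle\xi\rangle\cong\Z$ has odd index, and so is everything. Thus $\bar A=\langle\xi^a,\xi^i\beta\rangle$ has index $a$, where $a$ is a power of $2$ and $0\le i<a$. For $\B_3$ and $\B_4$ the condition $\bar AT=E$ also forces $a=1$; for the other types all $(a,i)$ occur.

The group $\bar A$ is again a Klein bottle group, with one defining relation. So its $m$-lifts correspond to the pairs $(u,v)\in(\Z/m)^2$ for which $\xi'=\xi^az^u$ and $\beta'=z^v\xi^i\beta$ satisfy ${}^{\beta'}\!\xi'\cdot\xi'\in Z^m$. The presentation gives
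\[
{}^{\beta'}\!\xi'\cdot\xi'=z^{ja}\quad(\mathbf{pg}),\qquad z^{ja+2u}\quad(\B_1,\B_2),\qquad z^{2u+2v-j}\quad(\B_3,\B_4).
\]
Let $m$ run over the powers of $2$. For $\mathbf{pg}$ there are $m^2$ lifts if $m\mid ka/2$, and none otherwise. We get $\sum_aa^{1-s}\sum_{m\mid ka/2}m^{2-s}$, which is evaluated by \eqref{geom}. For the $\B_i$ and $m>1$, there are $2m$ lifts if $ja$ is even, and none otherwise. The factors are therefore
\[
\zeta_2(s-1)+4q(2q)^j\zeta_2(s-1)^2\quad(\B_1,\B_2),\qquad 1+4q\,\zeta_2(s-1)\quad(\B_3),\qquad 1\quad(\B_4).
\]
These are the stated values.

\section{Computing the normal zeta functions}\label{normals}

\subsection{Normal subgroups inside $N$}
We prove (b) by finding $\ell(U,m)$ in \eqref{master}. Clearly $\ell(U,1)=1$, so let $m>1$ be a power of a prime dividing $|P|$. Let $X$ and $Y$ denote the elements $x^c$ and $y^c$ of $M_m$.

\smallskip
\emph{Type $\mathbf pd$.} Here $Z_m$ has an invariant complement in $M_m$. For $d=2,4$ the subgroup $\langle X,Y\rangle$ is plainly invariant. It is also invariant for $d=3$, because $(x^{-1}y^{-1})^c=x^{-c}y^{-c}z^{kc(c-1)/2}$ and $m$ is an odd divisor of $kc$. For $d=6$ the map $\gamma-1$ kills $Z_m$ and is bijective on $cT$, so $(\gamma-1)M_m$ is an invariant complement.

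Hence $\ell(U,m)=|\Hom(U/(\gamma-1)U,Z_m)|$ by Lemma \ref{compl}(1). For $d=2,3,4,6$, the group $U/(\gamma-1)U$ is $(\Z/2)^2$, $\Z/3$, $\Z/2$, $0$ respectively. So $\ell(U,m)=h_d$, as required.

\smallskip
In the other types $p=2$, and $P$ acts on $T$ by changing the signs of the coordinates. Suppose $U$ projects onto $a\Z$ and $b\Z$ on the two axes. It contains $(2a,0)$ and $(0,2b)$, so it is one of
\[
\langle(a,0),(0,b)\rangle\quad(\text{\emph{rectangular}, of index }ab),\qquad
\langle(a,b),(a,-b)\rangle\quad(\text{\emph{rhombic}, of index }2ab).
\]
The two kinds contribute $\zeta_2(s)^2$ and $q\zeta_2(s)^2$ to $R_2(s)$. Requiring $a$ or $b$ to be even multiplies a contribution by $q$. Write
\[
\sum_U\ell(U,m)n^{-s}=\lambda(m)\zeta_2(s)^2,\qquad\text{so that }\lambda(1)=1+q.
\]
A rhombic lattice is a free $\Z[C_2]$-module on $(a,b)$ under the reflection $\beta$. Its $\beta$-invariant lifts therefore correspond to the $m$ elements $aX+bY+u$, with $u\in Z_m$. A lift $\langle aX+u,\,bY+v\rangle$ of a rectangular lattice is invariant exactly when $P$ acts on the two generators by the same signs as on $(a,0)$ and $(0,b)$.

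For $k$ even, put $z_0=(kc/2)z\in Z_m$. This element is $0$ if $m<2^\nu$, and has order 2 if $m\ge2^\nu$.

\smallskip
\emph{Types $\mathbf{pg}$, $\B_1$, $\B_2$.} Here $\beta X=-X+jcz$ and $\beta Y=Y$. The conditions on a rectangular lift are
\[
az_0=2v=0\quad(\mathbf{pg}),\qquad ajz+2u=0\quad(\B_1,\B_2).
\]
For $\B_1$, and for $\mathbf{pg}$ with $m<2^\nu$, there are always $2m$ solutions, so $\lambda(m)=m(2+q)$. For $\B_2$, and for $\mathbf{pg}$ with $m\ge2^\nu$, there are $2m$ solutions if $a$ is even and none otherwise, so $\lambda(m)=3qm$.

\smallskip
\emph{Type $\mathbf{p2gg}$.} Now $\alpha$ fixes $z$, $\beta$ negates it, and
\[
\alpha X=-X+z_0,\qquad\alpha Y=\beta Y=-Y+z_0,\qquad\beta X=X .
\]
The conditions on a rectangular lift are $2u=2v=az_0=bz_0=0$. They have four solutions if $az_0=bz_0=0$, and none otherwise. A $\beta$-invariant rhombic lift is $\alpha$-invariant exactly when $\alpha$ negates $aX+bY+u$, that is, when $2u=(a+b)z_0$. This has two solutions, since $4\mid k$. So $\lambda(m)=4+2q$ for $m<2^\nu$, and $\lambda(m)=4q^2+2q$ for $m\ge2^\nu$.

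\smallskip
We have $c=1$ for $m\le2^\nu$, and $c=m/2^\nu$ for larger $m$. Summing $\lambda(m)(mc^2)^{-s}$ now gives the four entries in (b).

\smallskip
\emph{Types $\B_3$, $\B_4$.} The module $N=\langle x\rangle\oplus\langle y\rangle\oplus\langle z\rangle$ is the sum of three distinct characters of $P\cong C_2\times C_2$. Twisting by the fourth character does not change the submodules, and yields the sum of the three non-trivial characters. This is the module of type $\mathbf{p2gg}$ with $k=0$, whose factor we have just found to be $(1+4q+q^2)\zeta_2(s)^3$.

\subsection{Normal subgroups with rotations}
We prove (c). For $H=G$ of type $\mathbf{p2gg}$, the $2$-factor is $1$ by (a), and the other factors are $1$ by Proposition \ref{otherH}.

In the remaining cases $H=\langle\rho,N\rangle$, with $\rho=\gamma^{d/e}$, or with $\rho=\alpha$ and $e=2$. Lemma \ref{rot} applies to $H$. Since $m$-lifts are unique, $A$ is normal in $G$ if and only if $\bar A=\langle U,t\rho\rangle$ is normal in $E$. This holds exactly when $U$ is $P$-invariant and contains both $(\rho-1)T$ and the element
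\[
[\gamma,t\rho]=(\gamma-1)t\quad(\mathbf pd),\qquad [\beta,t\alpha]\equiv(1,1)\bmod 2T\quad(\mathbf{p2gg}).
\]
Then $n$ divides $\det(\rho-1)$, which divides a power of $e$. So the conditions on $m$ become $m\mid k$ and $\gcd(m,e)=1$. They are independent of $\bar A$ and give the factor $\delta_e$.

For $\mathbf pd$ the other factor is
\[
f_{d,e}=\sum_{U\supseteq(\rho-1)T}|(T/U)^P|\,n^{-s}.
\]
For $d=2$, there are $1,3,1$ lattices of index $1,2,4$, and $P$ acts trivially on $T/U$. For $d\ge3$, the $U$ are the ideals dividing $\rho-1$, and $|(T/U)^P|=[T:U+(\gamma-1)T]$. For $(d,e)=(3,3)$, $(4,4)$, $(4,2)$, $(6,6)$, $(6,3)$, $(6,2)$, their indices are
\[
\{1,3\},\quad\{1,2\},\quad\{1,2,4\},\quad\{1\},\quad\{1,3\},\quad\{1,4\},
\]
and each $U\ne T$ has weight $h_d$. This gives the stated $f_{d,e}$.

For $\mathbf{p2gg}$, the lattice $U$ is $T$ or $2T+\Z(1,1)$, and $t$ is arbitrary. This gives $1+2q$.

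\subsection{Normal subgroups with glide reflections}
In (d) and (e) the group $H$ is of Klein type. Let $A\lhd G$ with $AN=H$. Then $H/A\cong N/(A\cap N)$ is abelian. This is clear if $k=0$. If $k>0$, some element of $A$ inverts $z$, so $z^2\in A$ and hence $z^k\in A$. We may therefore work in $H^{\rm ab}$.

In the standard generators of $H$ we have $H^{\rm ab}=\langle\beta\rangle\times\Delta$, where $\beta$ has infinite order and $\Delta$ is the abelian group
\[
\Delta=\langle\xi,z:\ \xi^2=z^j,\ z=z^{\sigma(\beta)}=z^{\sigma(\xi)}\rangle .
\]
The subgroups of finite index in $H^{\rm ab}$ are the $\langle V,\beta^bw\rangle$, where $V\le\Delta$ has finite index, $b\ge1$ and $w\in\Delta/V$. The index is $b[\Delta:V]$. The condition $AN=H$ says that $b$ is odd and, when $H$ is $\B_3$ or $\B_4$, that $V\not\le\langle\xi^2,z\rangle$. We shall use that the subgroups of finite index in $\Z\oplus\Z/2$ are
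\begin{equation}\label{three}
\langle(r,0),(0,1)\rangle,\qquad\langle(r,0)\rangle,\qquad\langle(r,1)\rangle\qquad(r\ge1),
\end{equation}
with quotients $\Z/r$, $\Z/r\oplus\Z/2$ and $\Z/2r$.

If $H=G$, all these subgroups are normal. So $\zeta_G^{G,\lhd}=\omega\sum_V[\Delta:V]^{1-s}$, summed over the admissible $V$. In the six columns of (d), the group $\Delta$ is
\[
(\Z/2)^2,\qquad\Z/4,\qquad\Z\oplus\Z/2,\qquad\Z,\qquad(\Z/2)^2,\qquad\Z/4 .
\]
Listing the $V$ gives (d).

Finally, let $H=\langle g,N\rangle$ have index 2 in $G$, so that $H^{\rm ab}=\langle g\rangle\times\Delta$. The presentations provide $\tau\in G\setminus H$, a sign $\kappa$ and $w_0\in\Delta$ such that, in $H^{\rm ab}$,
\[
{}^\tau g=g^\kappa w_0,\qquad{}^\tau w=w^{-\kappa}\quad(w\in\Delta).
\]
The data are as follows.
\[
\begin{array}{c|c|l|c|c|c}
G&g&\Delta&\tau&\kappa&w_0\\ \hline
\mathbf{p2gg}&\beta&\langle y,z\rangle\cong(\Z/2)^2&\alpha&-1&yz\\
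\mathbf{p2gg}&\beta\alpha&\langle x,z\rangle\cong(\Z/2)^2&\alpha&-1&xz\\
\B_3,\B_4&\beta&\langle x,z\rangle\cong(\Z/2)^2&\xi&1&xz^j\\
\B_3,\B_4&\xi&\langle y\rangle\times\langle z\rangle\cong\Z\oplus\Z/2&\beta&-1&z^j\\
\B_3,\B_4&\xi\beta&\langle z\rangle\times\langle x\rangle\cong\Z\oplus\Z/2&\xi&1&z^{-j}x
\end{array}
\]
Every $V$ is $\tau$-invariant, and ${}^\tau(g^bw)=(g^bw)^\kappa\,w_0^b\,w^{-2\kappa}$. So $\langle V,g^bw\rangle$ is normal in $G$ exactly when $w^{2\kappa}=w_0^b$ in $\Delta/V$. Since $b$ is odd, this equation has as many solutions as $w^2=w_0$. Hence
\[
\zeta_G^{H,\lhd}=\omega\sum_V[\Delta:V]^{-s}\,\bigl|\{w\in\Delta/V:\ w^2=w_0\}\bigr| .
\]
In the first three rows $w_0\ne1$ and $V$ must contain $w_0$, so the sum is $1+2q$. In the last two rows $w_0$ is $(0,j)$ and $(-j,1)$ respectively. The numbers of square roots in the three quotients from \eqref{three}, and the resulting sums, are
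\[
\begin{array}{c|cc|l}
w_0&r\text{ odd}&r\text{ even}&\text{sum}\\ \hline
(0,0)&1,\,2,\,2&2,\,4,\,2&(1+5q+2q^2)\zeta(s)\\
(0,1)&1,\,0,\,0&2,\,0,\,2&(1+q+2q^2)\zeta(s)\\
(-1,1)&1,\,0,\,2&0,\,0,\,0&(1-q)(1+2q)\zeta(s)
\end{array}
\]
This proves (e) and completes the proof of Theorem \ref{main}.\qed

\end{document}
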